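\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gld}{gld}
\DeclareMathOperator{\dmd}{domdim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
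\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\ga}{\mathtt{g}}
\newcommand{\tp}{\mathtt{t}}

\begin{document}

\title[Auslander regularity of categories $\cO$]
{Auslander regularity of category $\cO$\\ for Cherednik algebras and symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that category $\cO$ is Auslander regular for every rational Cherednik algebra, and for every
quantisation of a conical symplectic resolution with isolated torus fixed points. We express the
projective dimensions of injective objects, the global dimension and the dominant dimension in terms
of supports of simple objects. For Cherednik algebras we do the same for tilting modules. As an
application, we show that all derived equivalences between such categories preserve the codimension
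of supports.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The principal block of the BGG category $\cO$ of a semisimple Lie algebra has homological invariants
which are governed by Kazhdan-Lusztig cells. Mazorchuk showed in \cite{Ma1,Ma2} that the projective
dimensions of its injective and tilting modules are given by Lusztig's $\aaa$-function. Later
Marczinzik asked whether blocks of $\cO$ are {\em Auslander regular}, that is, whether the $m$-th term
in the minimal injective coresolution of a projective generator has projective dimension at most $m$.
Ko, Mazorchuk and Mr{\dj}en proved this in \cite{KMM}, also for parabolic blocks. We refer to \cite{KM}
for a survey of Auslander regular algebras.

There are two other large families of highest weight categories known as categories $\cO$.
\begin{itemize}
\item[(C)] The category $\cO$ from \cite{GGOR}, for the rational Cherednik algebra of a complex
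reflection group $W\subset GL(V)$, with $t=1$ and an arbitrary parameter. Set $n=\dim V$. A simple
object $L$ has a support in $V$, and we set $\cc(L)=n-\dim\supp L$.
\item[(S)] The geometric category $\cO$ from \cite{BLPW}, for an arbitrary quantisation of a conical
symplectic resolution $\pi:\fM\to\fM_0$ and a Hamiltonian $\mC^\times$-action with finitely many fixed
points. Set $2n=\dim\fM$. A simple object $L$ has a support in $\fM$, and we set
$\cc(L)=n-\dim\pi(\supp L)$.
\end{itemize}
Family (S) includes the categories attached to cotangent bundles of flag varieties, hypertoric
varieties, and those Slodowy and Nakajima varieties which admit such an action.

The problem we solve is to determine the same invariants, and to answer Marczinzik's question, for these
two families. The proofs for Lie algebras rest on projective functors and Kazhdan-Lusztig combinatorics,
which are not available here. In case (C), the global dimension is at most $2n$ by \cite{GGOR,Et}. For
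symmetric groups, the global and dominant dimensions are known through $q$-Schur algebras, see
\cite{Ro,Do,FM}. As far as we know, the problem was open in general for both families.

\begin{theorem}\label{thmA}
Let $\cC$ be a category from {\rm (C)} or {\rm (S)}, or a block of such a category. Then $\cC$ is
Auslander regular, and its invariants are given by the following table, in which $L$ runs through the
simple objects of $\cC$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
objects & the category\\ \hline
$\pd I(L)=\id P(L)=2\cc(L)$ & $\gld\cC=2\max_L\cc(L)$\\ \hline
$\grade L=2\cc(L)$ & $\dmd\cC=2\min\{\cc(L)\,|\,\cc(L)>0\}$\\ \hline
\end{tabular}
\end{center}
Moreover, $\pd L=\gld\cC$ if and only if $\cc(L)$ is maximal.
\end{theorem}

In case (C) we also determine the projective and injective dimensions of all tilting modules, see
Theorem~\ref{thmtilt}. For a real reflection group the answer is
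\begin{displaymath}
\pd T(\tau)=\id T(\tau)=\cc(L(\tau\otimes\mathrm{sgn})).
\end{displaymath}
Thus $\cc$ takes over the role of the $\aaa$-function. Theorem~\ref{thmA} shows that $\cc$ depends only
on the abstract abelian category. Our second main result, Theorem~\ref{thmB}, is that the filtration by
$\cc$ depends only on the {\em derived} category. In particular, the number of simple objects with a given
value of $\cc$ is a derived invariant.

Our approach is to compute in the ambient infinite dimensional algebra $U$, and to use the highest
weight and the lowest weight category $\cO$ together. The functor $\RHom_U(-,U)$, followed by the
restricted dual, gives a derived equivalence $\Phi$ between these two categories. Up to a twist, the
Serre functor is $\Phi^2$. The Auslander condition for $U$ bounds the cohomology of $\Phi$, and applying
this bound twice gives the Auslander condition for $\cO$.

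Several ingredients are known. The bound for $\Phi$ is the perversity of homological duality, as used in
\cite{BL,Lo1}. For Cherednik algebras, homological duality was identified with Ringel duality in
\cite{GGOR}, and Theorem~\ref{thmtilt} follows quickly from these two facts. Descriptions of the Serre
functor as a square of Ringel duality appear in \cite{BBM,MS} for Lie algebras and in \cite{Lo2} for
symplectic resolutions, and one is proposed for Cherednik algebras in \cite{MS}. We give an argument which
treats all cases at once and needs no highest weight structure. It adapts the usual proof of Calabi-Yau
duality for finite dimensional modules, see \cite{Ke}.

Section~\ref{sec2} contains preliminaries. In Section~\ref{sec3} we isolate a condition on a finite
dimensional algebra which implies all the formulas in Theorem~\ref{thmA}. In Section~\ref{sec4} we
establish this condition for categories $\cO$ in an axiomatic setting. Sections~\ref{sec5} and~\ref{sec6}
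deal with the families (C) and (S), and Section~\ref{sec7} with derived equivalences. We list some
remaining questions in Section~\ref{sec8}.

\section{Preliminaries}\label{sec2}

All algebras, categories and functors are $\mC$-linear. We write $(-)^*$ for the full linear dual and set
$\min\varnothing=\infty$. Right modules over an algebra $U$ are treated as left modules over $U^{\op}$,
and $U^e=U\otimes U^{\op}$.

\subsection{Finite categories}

An abelian category $\cC$ is {\em finite} if it is equivalent to the category of finite dimensional
modules over a finite dimensional algebra. For a simple object $L$, we denote by $P(L)$ its projective
cover and by $I(L)$ its injective hull. We write $\pd$, $\id$ and $\gld$ for projective, injective and
global dimension.

Let $P$ be the direct sum of all $P(L)$, with minimal injective coresolution
\begin{displaymath}
0\to P\to I^0\to I^1\to\cdots.
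\end{displaymath}
Then $I(L)$ is a summand of $I^m$ if and only if $\Ext^m_{\cC}(L,P)\neq0$. The least such $m$ is
$\grade L$. The {\em dominant dimension} $\dmd\cC$ is the least $m$ for which $I^m$ is not projective. We
call $\cC$ {\em Auslander regular} if $\gld\cC<\infty$ and $\pd I^m\le m$ for all $m$.

Assume that $\gld\cC<\infty$. Then $\gld\cC=\id P$. Furthermore, $\cD^b(\cC)$ has a {\em Serre functor}
$\mS$, an autoequivalence with natural isomorphisms $\Hom(X,Y)^*\cong\Hom(Y,\mS X)$. It is unique up to
isomorphism, and hence commutes with all equivalences, see \cite{BK}. Taking $Y=P(L)[m]$, we find, for
$M\in\cC$ and $m\in\mZ$,
\begin{equation}\label{eqserre}
\dim\Ext^m_{\cC}(M,P(L))=[H^{-m}(\mS M):L].
\end{equation}

\subsection{Noetherian algebras}

Let $U$ be a left and right noetherian algebra and $U$-mod the category of finitely generated
$U$-modules. For $M\in U$-mod, set $j(M)=\min\{i\,|\,\Ext^i_U(M,U)\neq0\}$. The algebra $U$ is
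{\em Auslander-Gorenstein} if it has finite injective dimension and $j(N)\ge i$ for all submodules $N$ of
all $\Ext^i_U(M,U)$. It is {\em Auslander regular} if, in addition, it has finite global dimension. It is
{\em Cohen-Macaulay} if
\begin{displaymath}
j(M)+\GK M=\GK U\qquad\text{for all }M\neq0,
\end{displaymath}
where $\GK$ is the Gelfand-Kirillov dimension. All these conditions are imposed on both sides.

A Serre subcategory $\cC$ of $U$-mod is {\em extension full} if the maps
$\Ext^i_{\cC}(M,N)\to\Ext^i_U(M,N)$ are bijective for all $M,N\in\cC$ and all $i$. In that case we
identify $\cD^b(\cC)$ with the full subcategory of the derived category of $U$ which consists of bounded
complexes with cohomology in $\cC$.

\begin{lemma}\label{lemfull}
A finite Serre subcategory $\cC$ of $U$-{\rm mod} is extension full if and only if $\Ext^i_U(Q,J)=0$ for
all $i>0$, all projective $Q\in\cC$ and all injective $J\in\cC$.
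\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then an injective coresolution of $N$ in $\cC$ computes
$\Ext^i_U(Q,N)$, so this space is zero for $i>0$. Consequently, a projective resolution of $M$ in $\cC$
computes $\Ext^i_U(M,N)$.
\end{proof}

\subsection{Weight modules}

Let $U$ be noetherian and let $h\in U$ be such that $\mathrm{ad}\,h$ is diagonalisable with integer
eigenvalues. This defines a grading on $U$. We allow graded $U$-modules to have degrees in $\mC$.

A {\em weight module} is a module $M$ on which $h$ acts locally finitely. It is graded by the generalised
eigenspaces $M_\alpha$ of $h$. We associate with it the $U$-module $\widehat M$ and the $U^{\op}$-module
$M^\vee$ given by
\begin{displaymath}
\widehat M=\prod_{\alpha\in\mC}M_\alpha\qquad\text{and}\qquad M^\vee=\bigoplus_{\alpha\in\mC}M_\alpha^*.
\end{displaymath}
If $M$ is finitely generated, it has a resolution $F_\bullet$ by finitely generated graded free modules.
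This gives a grading on $\Ext^i_U(M,U)$.

\begin{lemma}\label{lemeuler}
Let $M$ be a finitely generated weight module.
\begin{enumerate}[$($i$)$]
\item\label{lemeuler.1} There is $r$ such that $(h+\alpha)^r$ annihilates the degree $\alpha$ part of
$\Ext^i_U(M,U)$, for all $\alpha$ and $i$. If $h$ is diagonalisable on $M$, we can take $r=1$.
\item\label{lemeuler.2} For any weight module $N$, the maps $\Ext^i_U(M,N)\to\Ext^i_U(M,\widehat N)$ are
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Every graded module $X$ has an endomorphism $\varphi_X$, given on homogeneous elements by
$x\mapsto(h-\deg x)x$. These endomorphisms commute with all morphisms of degree zero. Since $M$ is finitely
generated, $\varphi_M^r=0$ for some $r$, and $r=1$ works in the diagonalisable case. Hence $\varphi_F^r$ is
null-homotopic, by a homotopy of degree zero.

If $f:F_i\to X$ has degree $\alpha$, then $f\circ\varphi_F=(\varphi_X+\alpha)\circ f$. Therefore
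$(\varphi_X+\alpha)^r$ annihilates the cohomology of the degree $\alpha$ part
$\Hom_U(F_\bullet,X)_\alpha$.

The map $\varphi_U$ is right multiplication by $h$, which gives claim~\eqref{lemeuler.1}. The map
$\varphi_N$ is locally nilpotent, so $\varphi_N+\alpha$ is invertible and $\Hom_U(F_\bullet,N)_\alpha$ is
acyclic for $\alpha\neq0$. Now $\Hom_U(F_\bullet,N)$ is the direct sum, over all $\alpha$, of the complexes
$\Hom_U(F_\bullet,N)_\alpha$, while $\Hom_U(F_\bullet,\widehat N)$ is their product. This gives
claim~\eqref{lemeuler.2}.
\end{proof}

\section{Gauges on finite categories}\label{sec3}

In this section $\cC$ is a finite category of finite global dimension.

\begin{definition}\label{defgauge}
A {\em gauge} on $\cC$ is a $\mZ$-valued function $\ga$ on the isomorphism classes of simple objects such
that, for all simple $K,L$ and all $m$,
\begin{displaymath}
\Ext^m_{\cC}(K,P(L))\neq0\;\text{ or }\;\Ext^m_{\cC}(I(L),K)\neq0
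\quad\Longrightarrow\quad \ga(K)\le m\le\ga(L).
\end{displaymath}
\end{definition}

A gauge on $\cC$ is also a gauge on $\cC^{\op}$, and it restricts to a gauge on every block. For non-zero
$X\in\cD^b(\cC)$, let $\ga(X)$ be the minimum of $\ga$ over the composition factors of all $H^i(X)$, and
let $\tp(X)$ be the largest $i$ with $H^i(X)\neq0$.

\begin{proposition}\label{propgauge}
Let $\ga$ be a gauge on $\cC$ and let $L$ be simple.
\begin{enumerate}[$($i$)$]
\item\label{pg.1} We have $\grade L=\id P(L)=\pd I(L)=\ga(L)$.
\item\label{pg.2} The category $\cC$ is Auslander regular.
\item\label{pg.3} The dominant dimension of $\cC$ is the least positive value of $\ga$.
\item\label{pg.4} We have $\gld\cC=\max\ga$, and $\pd L=\gld\cC$ if and only if $\ga(L)=\max\ga$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propgrowth}
Let $\ga$ be a gauge on $\cC$. For any non-zero $X\in\cD^b(\cC)$, we have
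\begin{displaymath}
\ga(X)=-\lim_{k\to\infty}\frac{\tp(\mS^kX)}{k}.
\end{displaymath}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{propgauge}]
For simple $K,L$ with $\ga(K)=\ga(L)=r$, set
\begin{displaymath}
a(K,L)=\dim\Ext^r_{\cC}(K,P(L)).
\end{displaymath}
Order the simple objects by their value of $\ga$. By \eqref{eqserre} and Definition~\ref{defgauge}, the
matrix of $\mS$ on the Grothendieck group is block triangular, with diagonal blocks $(-1)^r(a(K,L))$. As
$\mS$ is an equivalence, these blocks are invertible. In particular, they have no zero row and no zero
column.

This gives $\grade L\le\ga(L)\le\id P(L)$, and the opposite inequalities hold by definition. Passing to
$\cC^{\op}$, we get $\pd I(L)=\ga(L)$. This proves claim~\eqref{pg.1}. So $I(L)$ has projective dimension
$\ga(L)$ and first occurs in $I^\bullet$ in position $\ga(L)$. Claims~\eqref{pg.2} and~\eqref{pg.3} follow.

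Set $d=\gld\cC=\id P=\max\ga$. If $\ga(L)=d$, then $\pd L\ge\grade L=d$. Conversely, assume that
$\Ext^d_{\cC}(L,M)\neq0$ for some $M$. Since $\Ext^{d+1}_{\cC}=0$, the restriction map
$\Ext^d_{\cC}(I(L),M)\to\Ext^d_{\cC}(L,M)$ is surjective. Hence $\ga(L)=\pd I(L)=d$, which proves
claim~\eqref{pg.4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propgrowth}]
Set $r=\ga(X)$. The complex $X$ is an iterated extension of objects $K[-i]$, where $K$ is a composition
factor of $H^i(X)$. Hence \eqref{eqserre} and Definition~\ref{defgauge} give
\begin{equation}\label{equpper}
\ga(\mS X)\ge r\qquad\text{and}\qquad\tp(\mS X)\le\tp(X)-r.
\end{equation}
Take a simple $L$ with $\ga(L)=r$. The cohomological functor $\Hom(P(L),\mS(-)[-r])$ vanishes on $K[i]$
whenever $\ga(K)\ge r$ and $i\neq0$. Therefore it is exact on the Serre subcategory generated by such $K$,
and it takes the same value on $X[i]$ and on $H^i(X)$. It also vanishes on $K$ if $\ga(K)>r$. Thus
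\begin{displaymath}
[H^{i-r}(\mS X):L]=\sum_{\ga(K)=r}a(K,L)\,[H^i(X):K].
\end{displaymath}
Choose $i$ such that $H^i(X)$ has a composition factor $K$ with $\ga(K)=r$. As $(a(K,L))$ has no zero row,
$H^{i-r}(\mS X)$ also has such a factor. Iterating this and \eqref{equpper}, we obtain
$i-kr\le\tp(\mS^kX)\le\tp(X)-kr$ for all $k\ge0$.
\end{proof}

\section{The Serre functor of category $\cO$}\label{sec4}

\subsection{Admissible pairs}

Consider an algebra $U$ and $h\in U$. Let $\cO^+=\cO^+(U)$ be the category of finitely generated weight
modules which have finite dimensional weight spaces and for which the real parts of the weights are
bounded above. Define $\cO^-=\cO^-(U)$ in the same way, with real parts bounded below. We use the same
element $h$ to define $\cO^\pm(U^{\op})$.

\begin{definition}
The pair $(U,h)$ is {\em admissible of dimension $2n$} if the following conditions hold.
\begin{enumerate}[{\rm(A1)}]
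\item The operator $\mathrm{ad}\,h$ defines a $\mZ$-grading on $U$. There is an exhaustive ascending
algebra filtration of $U$, indexed by $\mZ_{\ge0}$, by finite dimensional graded subspaces, such that
$\gr U$ is a finite module over a finitely generated central bigraded subalgebra $Z$.
\item The algebra $U$ is Auslander regular and Cohen-Macaulay, with $\GK U=2n$.
\item We have $\Ext^i_{U^e}(U,U^e)=0$ for $i\neq2n$. The bimodule $\Omega=\Ext^{2n}_{U^e}(U,U^e)$ is freely
generated, on either side, by an element $\omega$ with $h\omega-\omega h\in\mC\omega$.
\item The categories $\cO^+$ and $\cO^-$ are finite and extension full.
\end{enumerate}
\end{definition}

By (A1), the algebras $U$ and $U^e$ are noetherian and $\cO^\pm$ are Serre subcategories of $U$-mod. By
(A2) and (A4), the categories $\cO^\pm$ have finite global dimension. For a non-zero module $M$ in
$\cO^\pm(U)$ or $\cO^\pm(U^{\op})$, we set
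\begin{displaymath}
\cc(M)=n-\GK M.
\end{displaymath}
The main result of this section is the following.

\begin{theorem}\label{thmgauge}
If $(U,h)$ is admissible, then $2\cc$ is a gauge on $\cO^+$ and on $\cO^-$.
\end{theorem}

Conditions (A2) and (A3) can be checked almost entirely on $\gr U$.

\begin{lemma}\label{lemgr}
Assume that {\rm(A1)} holds and that $U$ has finite global dimension. Assume also that $B=\gr U$ is
Auslander-Gorenstein and Cohen-Macaulay with $\GK B=2n$, and that $\RHom_{B^e}(B,B^e)\cong B[-2n]$, up to a
shift of the bigrading. Then {\rm(A2)} and {\rm(A3)} hold.
\end{lemma}

\begin{proof}
By \cite{Bj}, the Auslander-Gorenstein property passes from $\gr U$ to $U$, and $j(M)=j(\gr M)$ for any
good filtration on $M$. Since also $\GK M=\GK\gr M$, we get (A2).

Choose a filtered resolution of $U$ by finitely generated graded free $U^e$-modules whose associated graded
complex is a free resolution of $B$, and apply $\Hom_{U^e}(-,U^e)$. The associated graded of the resulting
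complex has cohomology in position $2n$ only. So the spectral sequence degenerates, which gives the
vanishing in (A3) and an isomorphism $\gr\Omega\cong B$. A homogeneous lift $\omega$ of $1\in B$ freely
generates $\Omega$ on either side. Finally, $h\omega-\omega h\in\mC\omega$ by
Lemma~\ref{lemeuler}\eqref{lemeuler.1}, applied to the algebra $U^e$, the element $h\otimes1-1\otimes h$
and the module $U$.
\end{proof}

In the rest of this section we fix an admissible pair $(U,h)$ of dimension $2n$.

\subsection{Applying duality functors}

\begin{lemma}\label{lemdual}
The functor $(-)^\vee$ is a duality between $\cO^\pm(U)$ and $\cO^\pm(U^{\op})$. The pair $(U^{\op},h)$ is
admissible.
\end{lemma}

\begin{proof}
On weight modules with finite dimensional weight spaces, $(-)^\vee$ is a duality which preserves weight
multiplicities and length. By (A4), any $M\in\cO^\pm$ has finite length, so $M^\vee$ is finitely generated
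and lies in $\cO^\pm(U^{\op})$.

Conversely, take $N\in\cO^\pm(U^{\op})$. Choose a finite set $\Lambda\subset\mC$ which contains a weight of
every simple object of $\cO^\pm$. Each finitely generated submodule of $N^\vee$ lies in $\cO^\pm$ and has
length at most $\sum_{\alpha\in\Lambda}\dim N_\alpha$. So $N^\vee$ has finite length and lies in $\cO^\pm$.
This proves the first claim and shows that the categories $\cO^\pm(U^{\op})$ are finite.

Conditions (A1)--(A3) are left-right symmetric. For $M,N\in\cO^\pm$, we have $M^*=\widehat{M^\vee}$ and
$(N^\vee)^*=\widehat N$. Hence Lemma~\ref{lemeuler}\eqref{lemeuler.2} and adjunction give
\begin{displaymath}
\Ext^i_{U^{\op}}(N^\vee,M^\vee)\cong\Tor_i^U(N^\vee,M)^*\cong\Ext^i_U(M,N).
\end{displaymath}
Take $M$ projective and $N$ injective in $\cO^\pm$. Lemma~\ref{lemfull} then shows that
$\cO^\pm(U^{\op})$ is extension full.
\end{proof}

\begin{lemma}\label{lemext}
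Let $M\in\cO^\pm$ be non-zero.
\begin{enumerate}[$($i$)$]
\item\label{lemext.1} The function $s\mapsto\sum_{|\mathrm{Re}\,\alpha|\le s}\dim M_\alpha$ grows like
$s^{\GK M}$. In particular, $\cc(M^\vee)=\cc(M)$.
\item\label{lemext.2} For all $i$, we have $\Ext^i_U(M,U)\in\cO^\mp(U^{\op})$.
\end{enumerate}
\end{lemma}

\begin{proof}
After replacing $h$ by $-h$ if necessary, we may assume that $M\in\cO^+$. Choose a good filtration of $M$
by graded subspaces and set $\overline Z=Z/\mathrm{Ann}_Z(\gr M)$. We use the grading which comes from $h$.
The algebra $\overline Z$ embeds into a finite direct sum of shifts of $\gr M$. So its graded components
are finite dimensional and its degrees are bounded above. The same then holds for every finitely generated
graded $\overline Z$-module.

Homogeneous elements of positive degree in $\overline Z$ are nilpotent, so the reduced quotient of
$\overline Z$ is non-positively graded. By the Hilbert-Serre theorem, the function in
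claim~\eqref{lemext.1} has order of growth equal to the Krull dimension of the $Z$-module $\gr M$, which is
$\GK M$. The same applies to $M^\vee$ by Lemma~\ref{lemdual}. This proves claim~\eqref{lemext.1}.

A filtered graded free resolution of $M$ induces a good filtration on $E=\Ext^i_U(M,U)$ for which $\gr E$
is a graded subquotient of $\Ext^i_{\gr U}(\gr M,\gr U)$. The latter is a finitely generated
$\overline Z$-module. Hence $E$ has finite dimensional graded components, and the real parts of its degrees
are bounded above. By Lemma~\ref{lemeuler}\eqref{lemeuler.1}, the component of degree $\alpha$ is the weight
space of weight $-\alpha$. This proves claim~\eqref{lemext.2}.
\end{proof}

Since $U$ has finite global dimension, $\mD=\RHom_U(-,U)$ is a duality between the bounded derived
categories of $U$-mod and $U^{\op}$-mod. By Lemmata~\ref{lemdual} and~\ref{lemext}, applied to both $U$ and
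$U^{\op}$, we obtain covariant triangulated equivalences
\begin{displaymath}
\Phi:\cD^b(\cO^\pm)\to\cD^b(\cO^\mp),\qquad\Phi X=(\mD X)^\vee[-n].
\end{displaymath}

\begin{lemma}\label{lemperv}
For simple $K\in\cO^\pm$ and $L\in\cO^\mp$, we have
\begin{displaymath}
[H^{-m}(\Phi K):L]\neq0\quad\Longrightarrow\quad\cc(K)\le m\le\cc(L).
\end{displaymath}
\end{lemma}

\begin{proof}
We have $H^{-m}(\Phi K)=E^\vee$, where $E=\Ext^{n+m}_U(K,U)$. If $E\neq0$, then (A2) gives
\begin{displaymath}
n+\cc(K)=j(K)\le n+m\le j(E)=n+\cc(E).
\end{displaymath}
If $L$ is a subquotient of $E^\vee$, then $\cc(E)=\cc(E^\vee)\le\cc(L)$ by
Lemma~\ref{lemext}\eqref{lemext.1}.
\end{proof}

\subsection{The Serre functor}

We also write $\Omega$ for the functor $\Omega\otimes_U-$. By (A3), this is the twist by an automorphism of
$U$ which changes $h$ by a scalar. So $\Omega$ is an autoequivalence of $\cO^\pm$ which preserves $\cc$.

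\begin{proposition}\label{propserre}
The Serre functor of $\cD^b(\cO^\pm)$ is isomorphic to $\Phi\circ\Omega\circ\Phi$.
\end{proposition}

We deduce this from the next lemma. Here $\Hom$ is taken in the derived category of $U$, which contains
both $\cD^b(\cO^+)$ and $\cD^b(\cO^-)$.

\begin{lemma}\label{lemtwo}
For $X\in\cD^b(\cO^\pm)$, there are the following isomorphisms, natural in $X$ and $Y$.
\begin{enumerate}[$($i$)$]
\item\label{lemtwo.1} $\Hom(X,Y)^*\cong\Hom(Y,\Phi X[n])$, for $Y$ in $\cD^b(\cO^+)$ or in $\cD^b(\cO^-)$.
\item\label{lemtwo.2} $\Hom(X,Y[2n])^*\cong\Hom(\Omega Y,X)$, for $Y\in\cD^b(\cO^\mp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We represent $X$, $Y$ and $\mD X$ by bounded complexes with terms in the relevant categories $\cO$. By the
five lemma, Lemma~\ref{lemeuler}\eqref{lemeuler.2} extends to bounded complexes. As $X$ is perfect, we have
$\RHom_U(X,Y)\cong\mD X\otimes^L_UY$. Hence
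\begin{displaymath}
\Hom(X,Y)^*\cong\Hom(Y,(\mD X)^*)\cong\Hom(Y,(\mD X)^\vee),
\end{displaymath}
which is claim~\eqref{lemtwo.1}.

For claim~\eqref{lemtwo.2}, consider first modules $M\in\cO^\pm$ and $N\in\cO^\mp$. The bimodule
$N\otimes M^\vee$ is a weight module for $(U^e,h\otimes1-1\otimes h)$, and its weight space of weight
$\alpha$ is
\begin{displaymath}
\bigoplus_{\beta}\Hom_{\mC}(M_\beta,N_{\alpha+\beta}).
\end{displaymath}
This sum is finite, because the weights of $M$ lie in finitely many cosets of $\mZ$, and the weights of $M$
and $N$ are bounded in opposite directions. Therefore the product of all weight spaces of $N\otimes M^\vee$
is $\Hom_{\mC}(M,\widehat N)$. Applying Lemma~\ref{lemeuler}\eqref{lemeuler.2}, first over $U$ and then over
$U^e$, we obtain
\begin{align*}
\RHom_U(X,Y)&\cong\RHom_U(X,\widehat Y)\cong\RHom_{U^e}(U,\Hom_{\mC}(X,\widehat Y))\\
&\cong\RHom_{U^e}(U,Y\otimes X^\vee).
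\end{align*}
The complexes $Y$ and $X^\vee$ are perfect over $U$ and $U^{\op}$, so $Y\otimes X^\vee$ is perfect over
$U^e$. By (A3), the last term is therefore isomorphic to
\begin{displaymath}
\RHom_{U^e}(U,U^e)\otimes^L_{U^e}(Y\otimes X^\vee)\cong X^\vee\otimes^L_U\Omega Y[-2n].
\end{displaymath}
Taking duals, and using Lemma~\ref{lemeuler}\eqref{lemeuler.2} once more, we find
\begin{displaymath}
\Hom(X,Y[2n])^*\cong\Hom(\Omega Y,\widehat X)\cong\Hom(\Omega Y,X).\qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propserre}]
For $X,Y\in\cD^b(\cO^\pm)$, the space $\Hom(X,Y)$ is finite dimensional. Using
claims~\eqref{lemtwo.1}, \eqref{lemtwo.2} and again \eqref{lemtwo.1} of Lemma~\ref{lemtwo}, we get natural
isomorphisms
\begin{displaymath}
\Hom(X,Y)\cong\Hom(Y,\Phi X[n])^*\cong\Hom(\Omega\Phi X[-n],Y)\cong\Hom(Y,\Phi\Omega\Phi X)^*.\qedhere
\end{displaymath}
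\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgauge}]
Let $K,L\in\cO^\pm$ be simple with $\Ext^m(K,P(L))\neq0$. By \eqref{eqserre} and
Proposition~\ref{propserre}, the module $L$ is a composition factor of $H^{-m}(\Phi\Omega\Phi K)$. The
complex $\Phi K$ is an iterated extension of shifts of the composition factors of its cohomology. So there
are a simple $N\in\cO^\mp$ and integers $p,q$ with $p+q=m$ such that
\begin{displaymath}
[H^{-p}(\Phi K):N]\neq0\qquad\text{and}\qquad[H^{-q}(\Phi\Omega N):L]\neq0.
\end{displaymath}
Lemma~\ref{lemperv} gives
\begin{displaymath}
\cc(K)\le p\le\cc(N)=\cc(\Omega N)\le q\le\cc(L),
\end{displaymath}
and hence $2\cc(K)\le m\le2\cc(L)$.

If instead $\Ext^m(I(L),K)\neq0$, then $\Ext^m(K^\vee,P(L^\vee))\neq0$ in $\cO^\pm(U^{\op})$. The pair
$(U^{\op},h)$ is admissible and $(-)^\vee$ preserves $\cc$, so we get the same inequalities.
\end{proof}

The following statement will be applied to tilting modules.

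\begin{proposition}\label{prophalf}
Let $M\in\cO^\pm$ and let $L\in\cO^\mp$ be simple.
\begin{enumerate}[$($i$)$]
\item\label{ph.1} If $\Phi M\cong I(L)$, then $\id M=\cc(L)$.
\item\label{ph.2} If $M\cong\Phi P(L)$, then $\pd M=\cc(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\Phi M\cong I(L)$. For any simple $K\in\cO^\pm$, we have
\begin{displaymath}
\dim\Ext^m(K,M)=\dim\Hom(\Phi K,I(L)[m])=[H^{-m}(\Phi K):L].
\end{displaymath}
So $\id M\le\cc(L)$ by Lemma~\ref{lemperv}.

Let $G^\pm_r$ be the span of the simple objects with $\cc\ge r$ in the rational Grothendieck group of
$\cO^\pm$. By Lemma~\ref{lemperv}, the two equivalences $\Phi$ give injections $G_r^+\to G_r^-$ and
$G_r^-\to G_r^+$. By dimension, both are bijective, for all $r$. Take $r=\cc(L)$. Then $\Phi$ maps
$G^\pm_r/G^\pm_{r+1}$ onto $G^\mp_r/G^\mp_{r+1}$, so $L$ occurs in the cohomology of $\Phi K$ for some
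simple $K$ with $\cc(K)=r$. By Lemma~\ref{lemperv}, it occurs in $H^{-r}$. This proves claim~\eqref{ph.1}.

If $M\cong\Phi P(L)$, then $M^\vee\cong\mD P(L)[n]$. Hence the functor $\Phi$ for $U^{\op}$ sends $M^\vee$
to $P(L)^\vee\cong I(L^\vee)$. By claim~\eqref{ph.1} for $U^{\op}$, we get $\pd M=\id M^\vee=\cc(L)$.
\end{proof}

\section{Rational Cherednik algebras}\label{sec5}

\subsection{Admissibility}

Let $H$ be a rational Cherednik algebra of $W\subset GL(V)$ with $t=1$, see \cite{EG}. It is generated by
$V$, $V^*$ and $W$, and multiplication gives a linear isomorphism
$S(V^*)\otimes\mC W\otimes S(V)\cong H$. Let $h\in H$ be the Euler element, with the sign for which $V$,
$W$ and $V^*$ have degrees $1$, $0$ and $-1$.

By \cite{GGOR}, the category $\cO^+$ consists of all finitely generated modules on which $V$ acts locally
nilpotently, so it is the category in (C). It is a highest weight category whose simple objects are indexed
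by the irreducible $W$-modules. The algebra $H$ is also a rational Cherednik algebra of
$W\subset GL(V^*)$, and $\cO^-$ is the corresponding category $\cO$.

\begin{proof}[Proof of Theorem~\ref{thmA} in case {\rm(C)}]
Filter $H$ by placing $W$ in degree $0$ and $V\oplus V^*$ in degree $1$. Then
$B=\gr H\cong S(V\oplus V^*)\rtimes W$, so (A1) holds with $Z=S(V\oplus V^*)^W$.

The algebra $B$ is Auslander regular and Cohen-Macaulay of dimension $2n$. In particular, $H$ has finite
global dimension. Since $W$ acts on $V\oplus V^*$ with determinant one, the Koszul resolution gives
$\RHom_{B^e}(B,B^e)\cong B[-2n]$. So (A2) and (A3) hold by Lemma~\ref{lemgr}. Category $\cO$ of any rational
Cherednik algebra is extension full by \cite[Proposition~4.4]{Et}, which gives (A4).

A module in $\cO^+$ is a finitely generated graded $\mC[V]$-module. By
Lemma~\ref{lemext}\eqref{lemext.1}, its Gelfand-Kirillov dimension is the dimension of its support, so our
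two definitions of $\cc$ agree. The theorem now follows from Theorem~\ref{thmgauge} and
Proposition~\ref{propgauge}.
\end{proof}

\subsection{Tilting modules}

For an irreducible $W$-module $\tau$, let $\Delta^\pm(\tau)$, $\nabla^\pm(\tau)$ and $L^\pm(\tau)$ be the
standard, costandard and simple modules in $\cO^\pm$ whose extremal weight space is $\tau$. Let $T(\tau)$ be
the corresponding indecomposable tilting module in $\cO^+$. We write $\det=\Lambda^nV$.

\begin{theorem}\label{thmtilt}
For every $\tau$, we have $\pd T(\tau)=\id T(\tau)=\cc(L^-(\tau\otimes\det))$.
\end{theorem}

If $W$ is real, the Fourier automorphism of $H$ interchanges $L^+(\tau)$ and $L^-(\tau)$. This gives the
formula stated in the introduction.

\begin{proof}
The module $\Delta^+(\tau)=H\otimes_{S(V)\rtimes W}\tau$ has a Koszul resolution with terms
$H\otimes_{\mC W}(\Lambda^iV\otimes\tau)$. As in \cite[Section~4]{GGOR}, this gives
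\begin{displaymath}
\mD\Delta^+(\tau)[n]\cong(\tau\otimes\det)^*\otimes_{S(V)\rtimes W}H.
\end{displaymath}
This is a standard right module, so its restricted dual is costandard. Together with the same computation
for $V^*$, we get
\begin{displaymath}
\Phi\Delta^+(\tau)\cong\nabla^-(\tau\otimes\det)\qquad\text{and}\qquad
\Phi\Delta^-(\tau\otimes\det)\cong\nabla^+(\tau).
\end{displaymath}
So $\Phi$ restricts to equivalences of exact categories $\cF(\Delta^\pm)\to\cF(\nabla^\mp)$, from modules
with a standard filtration to modules with a costandard filtration.

By \cite{Ri}, the Ext-projective and Ext-injective objects of $\cF(\Delta^\pm)$ are the projective and the
tilting modules, respectively. Those of $\cF(\nabla^\mp)$ are the tilting and the injective modules. Set
$L=L^-(\tau\otimes\det)$. In these exact categories, $T(\tau)$ is the injective hull of $\Delta^+(\tau)$ and
the projective cover of $\nabla^+(\tau)$. Therefore
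\begin{displaymath}
\Phi T(\tau)\cong I(L)\qquad\text{and}\qquad\Phi P(L)\cong T(\tau).
\end{displaymath}
Now apply Proposition~\ref{prophalf}.
\end{proof}

\subsection{Examples}

The modules with zero dimensional support are the finite dimensional ones. So Theorem~\ref{thmA} determines
when the known upper bound for the global dimension is attained.

\begin{corollary}
We have $\gld\cO^+=2\dim V$ if and only if $H$ has a non-zero finite dimensional module.
\end{corollary}

For the groups $G(\ell,1,n)$, supports of simple modules are described in \cite{SV} by crystal operators on
Fock spaces. We write out the case $W=S_m$, for a positive rational parameter with denominator $e\ge2$.
Write a partition $\lambda$ of $m$ as $\lambda=e\mu+\nu$, where $\mu$ and $\nu$ are partitions and
$\nu_i-\nu_{i+1}<e$ for all $i$. Set $q(\lambda)=|\mu|$. By \cite{Wi}, we have
$\cc(L^+(\lambda))=(e-1)q(\lambda)$. Denoting the transpose of $\lambda$ by $\lambda'$, we obtain
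\begin{displaymath}
\pd I(L^+(\lambda))=2(e-1)q(\lambda)\qquad\text{and}\qquad\pd T(\lambda)=(e-1)q(\lambda').
\end{displaymath}
For $m\ge e$, the global dimension is $2(e-1)\lfloor m/e\rfloor$ and the dominant dimension is $2(e-1)$.
These agree with the values for $q$-Schur algebras in \cite{Do,FM}.

\section{Symplectic resolutions}\label{sec6}

Let $\pi:\fM\to\fM_0$ be a conical symplectic resolution of dimension $2n$, in the sense of \cite{BPW}. Fix
a Hamiltonian $\mC^\times$-action which commutes with the conical action and has finitely many fixed points.
Quantisations of $\fM$ are indexed by $\lambda\in H^2(\fM,\mC)$. Let $U_\lambda$ be the corresponding algebra
of global sections and $\cO_g(\lambda)$ the geometric category $\cO$. Fix $\lambda$ and the class $\eta$ of
an ample line bundle. We use the following known results.
\begin{enumerate}[$($a$)$]
\item\label{fa} The algebra $U_\lambda$ satisfies (A1), where $\gr U_\lambda\cong\mC[\fM_0]$ and $h$ is
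given by the quantised moment map. Its algebraic category $\cO$ is $\cO^+(U_\lambda)$. See
\cite[Section~3]{BPW} and \cite[Section~3]{BLPW}.
\item\label{fb} The connected graded domain $\mC[\fM_0]$ is Gorenstein, see \cite{Be}.
\item\label{fc} For $k\in\mZ$, there is an equivalence $\cO_g(\lambda)\cong\cO_g(\lambda+k\eta)$ which
preserves supports. For $k\gg0$, localisation holds at $\lambda+k\eta$, and the global sections functor
$\Gamma$ restricts to an equivalence $\cO_g(\lambda+k\eta)\cong\cO^+(U_{\lambda+k\eta})$. See
\cite[Section~5]{BPW} and \cite[Section~3]{BLPW}.
\item\label{fd} If localisation holds at $\lambda$, then $U_\lambda$ has finite global dimension, see
e.g.\ \cite[Remark~4.6]{Lo3}.
\item\label{fe} For $k\gg0$, the category $\cO^+(U_{\lambda+k\eta})$ is a highest weight category with
finitely many simple objects, and it is extension full. See \cite[Theorem~5.12 and Corollary~5.13]{BLPW}.
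\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmA} in case {\rm(S)}]
Set $U=U_{\lambda+k\eta}$ for $k\gg0$, and $B=\mC[\fM_0]$. Condition (A1) holds by \eqref{fa}. Applying
\eqref{fe} to the given $\mC^\times$-action and to its inverse, we get (A4).

By \eqref{fb}, the ring $B\otimes B$ is Gorenstein of dimension $4n$, and its quotient $B$ is Gorenstein of
dimension $2n$. So $\Ext^i_{B\otimes B}(B,B\otimes B)$ vanishes for $i\neq2n$ and is an invertible
$B$-module for $i=2n$. This module is bigraded and $B$ is connected, so it is free on a homogeneous
generator. Thus (A2) and (A3) follow from \eqref{fd} and Lemma~\ref{lemgr}.

It remains to compare the two definitions of $\cc$. Take $L\in\cO_g(\lambda+k\eta)$. For a good filtration
on $L$, the module $\gr\Gamma L$ embeds into $\Gamma(\gr L)$. So the associated variety of $\Gamma L$ is
contained in $\pi(\supp L)$. On the other hand, $L$ is the localisation of $\Gamma L$, so it has a good
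filtration for which $\gr L$ is a quotient of $\pi^*\gr\Gamma L$. This gives the opposite inclusion. Hence
$\GK\Gamma L=\dim\pi(\supp L)$. The theorem now follows from \eqref{fc}, Theorem~\ref{thmgauge} and
Proposition~\ref{propgauge}.
\end{proof}

\section{Derived equivalences}\label{sec7}

We add a third family to those from the introduction.
\begin{itemize}
\item[(P)] The integral blocks $\cO^\mu_\lambda$ of parabolic BGG category $\cO$, possibly singular. Here
$\lambda$ is dominant, and the simple objects are the modules $L(x\cdot\lambda)$ which lie in the parabolic
category, with $x$ longest in its coset modulo the stabiliser of $\lambda$. We set
$\cc(L(x\cdot\lambda))=\aaa(w_0x)-\aaa(w_0^\mu)$, where $w_0$ and $w_0^\mu$ are the longest elements in the
Weyl groups of the Lie algebra and of the Levi subalgebra.
\end{itemize}
For a non-zero complex $X$, let $\cc(X)$ be the minimum of $\cc$ over the composition factors of its
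cohomology.

\begin{theorem}\label{thmB}
Let each of $\cC$ and $\cC'$ be a category from {\rm(C)}, {\rm(S)} or {\rm(P)}, or a block of such a
category. Let $F:\cD^b(\cC)\to\cD^b(\cC')$ be a triangulated equivalence.
\begin{enumerate}[$($i$)$]
\item\label{tB.1} We have $\cc(FX)=\cc(X)$ for all non-zero $X$.
\item\label{tB.2} For every $r$, the categories $\cC$ and $\cC'$ have the same number of simple objects $L$
with $\cc(L)=r$.
\end{enumerate}
\end{theorem}

In particular, $\cC$ and $\cC'$ have the same global and dominant dimensions. For algebras with a simple
preserving duality, derived invariance of these two numbers is studied in \cite{FHK}. Claim~\eqref{tB.1}
was known for the particular equivalences constructed in \cite{Lo1}. Taking $r=n$ in claim~\eqref{tB.2}, we
get the following.

\begin{corollary}
Consider two rational Cherednik algebras, of possibly different groups, for which the spaces $V$ have the
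same dimension. If their categories $\cO$ are derived equivalent, then the two algebras have the same
number of finite dimensional simple modules.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmB}]
In cases (C) and (S), we have shown that $2\cc$ is a gauge. In case (P), we have $\pd I(L)=2\cc(L)$ by
\cite[Section~7]{CM}, and the category is Auslander regular by \cite[Theorem~A]{KMM}. So
$\Ext^m(K,P(L))\neq0$ implies $\pd I(K)\le m\le\id P(L)$. The simple preserving duality gives
$\id P(L)=\pd I(L)$ and identifies the two extension spaces in Definition~\ref{defgauge}. Hence $2\cc$ is a
gauge in this case as well.

Choose $b$ such that $\tp(FK)\le b$ and $\tp(F^{-1}K')\le b$, for all simple $K\in\cC$ and $K'\in\cC'$. Then
$|\tp(FY)-\tp(Y)|\le b$ for all non-zero $Y\in\cD^b(\cC)$. Since $F$ commutes with the Serre functors,
claim~\eqref{tB.1} follows from Proposition~\ref{propgrowth}.

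By claim~\eqref{tB.1}, the functor $F$ restricts to an equivalence between the triangulated subcategories
formed by zero and the complexes with $\cc\ge r$. The Grothendieck group of such a subcategory is free on
the simple objects with $\cc\ge r$. Comparing ranks, for all $r$, proves claim~\eqref{tB.2}.
\end{proof}

\section{Open questions}\label{sec8}

\begin{enumerate}[(I)]
\item In Section~\ref{sec6} we moved $\lambda$ far in an ample direction. Does (A4) hold whenever
$U_\lambda$ has finite global dimension? If so, Theorem~\ref{thmgauge} applies to the algebraic category
$\cO$ for all such $\lambda$.
\item Suppose that $U_\lambda$ has infinite global dimension. Do the injective objects of
$\cO^+(U_\lambda)$ still have finite projective dimension, and is it given by $2\cc$?
\item Theorem~\ref{thmA} gives $\pd L\ge2\cc(L)$, with equality when $\cc(L)$ is maximal in its block. For
which other simple objects does equality hold?
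\end{enumerate}

\end{document}
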